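\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\HH{\mathbb{H}}
\newcommand\sD{\mathscr{D}}
\newcommand\sP{\mathscr{P}}
\newcommand\sK{\mathscr{K}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\sG{\mathscr{G}}
\newcommand\sN{\mathscr{N}}
\newcommand\fp{\mathfrak{p}}
\newcommand\id{\mathrm{id}}
\newcommand\rank{\operatorname{rank}}
\newcommand\ran{\operatorname{ran}}

\begin{document}

\title{Which differential complexes have Poincar\'e path integrals?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
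We characterize the homogeneous constant coefficient complexes that have Poincar\'e path integrals: their symbol sequence must be exact at every nonzero complex frequency. For each such complex, in any dimension, we construct polynomial preserving path integrals with $\sD\sP+\sP\sD=\id-\Pi$ and $\sP^2=0$, where $\Pi$ projects onto the finite dimensional cohomology. We also construct Koszul operators, and regularized Poincar\'e and Bogovski\u{\i} operators that gain the full number of derivatives. The condition is necessary and sufficient at each index separately. As an application, operators of constant complex rank satisfy a Poincar\'e lemma and a Poincar\'e inequality on all bounded Lipschitz domains.
\end{abstract}

\noindent Keywords: homotopy operator, Bernstein-Gelfand-Gelfand construction, Bogovski\u{\i} operator, constant rank, perturbation lemma

\section{Introduction}

Let $d$ be the exterior derivative on an open set $\Omega\subset\R^n$, $n\ge2$, that is star-shaped about the origin. Integration along rays defines the Poincar\'e operators $\fp$, and on forms of positive degree
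\[
d\fp+\fp d=\id .
\]
Two further features account for their use in numerical analysis:
\begin{itemize}
\item[(i)] they form a complex, $\fp^2=0$;
\item[(ii)] they take homogeneous polynomials to homogeneous polynomials.
\end{itemize}
Averaging over the base point gives operators that gain one derivative in Sobolev spaces. Their adjoints are the support preserving operators of Bogovski\u{\i} type \cite{CM}.

Christiansen, Hu and Sande \cite{CHS} found path integrals with the homotopy property, (i) and (ii) for the elasticity complex
\begin{equation}\label{elas}
0\to C^\infty(\R^3;\R^3)\xrightarrow{\ \mathrm{def}\ }C^\infty(\R^3;\mathbb S)\xrightarrow{\ \mathrm{inc}\ }C^\infty(\R^3;\mathbb S)\xrightarrow{\ \mathrm{div}\ }C^\infty(\R^3;\R^3)\to0,
\end{equation}
where $\mathbb S$ denotes the symmetric matrices. The first of them is the Ces\`aro-Volterra formula. They carried $\fp$ through the Bernstein-Gelfand-Gelfand (BGG) diagram that produces \eqref{elas}. \v{C}ap and Hu \cite{CH} extended this to the BGG complexes of \cite{AH,CH2} and obtained bounded, polynomial preserving operators with $\sP^2=0$. Another derivation for elasticity is given in \cite{LK}. The method of \cite{CHS,CH} needs a BGG diagram as input, which leaves two questions:
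\begin{itemize}
\item Exactly which complexes have Poincar\'e path integrals?
\item Exactly which complexes have Poincar\'e and Bogovski\u{\i} operators that lose no regularity?
\end{itemize}
We show that, for homogeneous operators with constant coefficients, both questions have the same answer: the symbol sequence must be exact for all $\zeta\in\C^n\setminus\{0\}$. No diagram and no symmetry is assumed, orders may be mixed, and cohomology may occur at any index. The approach is to run the BGG construction backwards, recovering a twisted de Rham complex from the polynomial cohomology of the given complex.

Beyond BGG complexes, the known results mostly concern the ends of a complex. Operators with injective complex symbol have integral representation formulas by work of Smith \cite{Sm}. Isett, Mao, Oh and Tao \cite{IMOT} construct such formulas along curves, and Bogovski\u{\i} operators in the surjective case, also for variable coefficients. Khavkine \cite{Kh} shows that an operator of regular finite type has a compatibility complex that is homotopy equivalent to a twisted de Rham complex. An operator in the middle of a complex, such as $\mathrm{inc}$, is neither injective nor surjective, and only has constant rank over $\C$. This class was studied in \cite{GS,HNR,Sch}, and Gmeineder and Schiffer \cite{GS} proved a Poincar\'e lemma for it when $n=2$. We obtain one in every dimension. Irving, Li and Rai\c{t}\u{a} \cite{ILR} pose the Poincar\'e inequality modulo the kernel, on a ball, as an open problem for operators of constant real rank. We prove it for constant complex rank and show that it can fail for constant real rank.

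Several of our tools are borrowed. Section \ref{sec:bgg} combines Spencer's jet resolution \cite{Sp} with the perturbation lemma, and algebraically it is a form of the Koszul duality of \cite{BGG,EFS}. The passage from $\fp$ to a twisted complex follows \cite{CHS,CH}. The correction that enforces $\sP^2=0$ is the standard one of \cite{LS}; see also \cite{CH}. To our knowledge, Theorems \ref{thm:path} and \ref{thm:bdd} in this generality and the equivalences of Theorem \ref{thm:sharp} are new.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:main} states the results. The twisted complex is built in Section \ref{sec:bgg} and the Poincar\'e operators in Section \ref{sec:deriv}. Section \ref{sec:single} treats a single index and proves necessity. Section \ref{sec:concl} concludes.

\section{Notation and preliminaries}\label{sec:prelim}

\paragraph{Homogeneous complexes.}
Let $\E=\bigoplus_{k,w\in\mathbb Z}\E^k_w$ be a finite dimensional real vector space, graded by an \emph{index} $k$ and a \emph{weight} $w$. A constant coefficient operator $L=L(\partial)$ between functions with values in such spaces is \emph{homogeneous} if its block from weight $w$ to weight $w'$ is a homogeneous polynomial in $\partial$ of degree $w'-w$, and is zero if $w'<w$. If $\tau^W$ denotes multiplication by $\tau^w$ in weight $w$, then
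\begin{equation}\label{hom}
L(\tau\zeta)=\tau^WL(\zeta)\tau^{-W},\qquad \tau\in\C\setminus\{0\}.
\end{equation}
A \emph{homogeneous complex} $(\E,\sD)$ consists of homogeneous operators $\sD_k$ from $\E^k$-valued to $\E^{k+1}$-valued functions with $\sD^2=0$. For example, in the exterior algebra $\Lambda$ we give $\Lambda^j$ index and weight $j$, and the four spaces in \eqref{elas} have weights $0,1,3,4$. The complex is \emph{$\C$-exact at $k$} if
\[
\ker\sD_k(\zeta)=\ran\sD_{k-1}(\zeta)\quad\text{in }\E^k\otimes\C,\qquad\forall\zeta\in\C^n\setminus\{0\},
\]
and \emph{$\C$-exact} if this holds for all $k$. The \emph{transposed complex} has the operator $\sD(-\partial)^T$ on $\E^*$, with indices and weights negated.

Let $\mathcal H_m(\E)$ consist of the polynomials whose component of weight $w$ is homogeneous of degree $m-w$, for every $w$. Put $\mathcal P_m(\E)=\bigoplus_{m'\le m}\mathcal H_{m'}(\E)$. The Euler operator $\sE=x\cdot\nabla+w$ acts on $\mathcal H_m$ as multiplication by $m$. Homogeneous operators map $\mathcal H_m$ to $\mathcal H_m$ and commute with $\sE$. The \emph{polynomial cohomology} is $\HH=\bigoplus_{k,m}\HH^k_m$, where $\HH^k_m$ is the cohomology of $(\mathcal H_m(\E),\sD)$ at index $k$. It is assigned the weight $m$.

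Let $Z^s$, $s\in\R$, be either a scale of Bessel potential spaces $H^{s,p}$ with $1<p<\infty$, or a scale of Besov spaces $\mathrm B^s_{p,\varrho}$ with $1\le p,\varrho\le\infty$. Write $Z^s(\Omega)$ for the restrictions to $\Omega$ and $\mathring Z^s(\Omega)$ for the elements of $Z^s(\R^n)$ supported in $\overline\Omega$. Set
\[
X^s(\Omega;\E)=\bigoplus_wZ^{s-w}(\Omega)\otimes\E_w,\qquad \mathring X^s(\Omega;\E)=\bigoplus_w\mathring Z^{s-w}(\Omega)\otimes\E_w .
\]
Homogeneous operators are bounded on these spaces. A bounded operator in the direction opposite to $\sD$ regains every derivative that $\sD$ takes.

\paragraph{Path integrals.}
A \emph{path integral} is an operator of the form
\begin{equation}\label{path}
Lu(x)=\sum_{|\alpha|\le N}\int_0^1a_\alpha(x,t)\,(\partial^\alpha u)(tx)\,dt,
\end{equation}
where the matrices $a_\alpha$ are polynomials in $x$, $t$ and $\log t$. It acts on smooth functions on any open set that is star-shaped about $0$.

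\begin{lemma}\label{lem:path}
Constant coefficient differential operators and the map $u\mapsto u(0)$ are path integrals. Sums and compositions of path integrals are path integrals.
\end{lemma}
\begin{proof}
For the first claim use $u(x)=\int_0^1\frac{d}{dt}\big(tu(tx)\big)dt$ and $u(0)=u(x)-\int_0^1x\cdot(\nabla u)(tx)\,dt$. We may differentiate \eqref{path} under the integral sign. A composition is therefore a sum of terms
\[
\int_0^1\!\!\int_0^1a(x,t)\,a'(tx,t')\,(\partial^\gamma u)(tt'x)\,dt'dt=\int_0^1\Big(\int_r^1a(x,t)\,a'(tx,r/t)\,\frac{dt}{t}\Big)(\partial^\gamma u)(rx)\,dr .
\]
The inner integral is a polynomial in $x$, $r$ and $\log r$.
\end{proof}

\paragraph{The de Rham operators.}
We use three triples $(\iota_0,\pi_0,\fp)$. In each of them $\iota_0$ maps $\R$ to forms, $\pi_0$ maps forms to $\R$, and
\begin{equation}\label{dR}
d\iota_0=0,\qquad\pi_0d=0,\qquad\pi_0\iota_0=\id,\qquad d\fp+\fp d=\id-\iota_0\pi_0 .
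\end{equation}
\begin{itemize}
\item[(P)] $\Omega$ is star-shaped about $0$, and forms are smooth. With $\kappa$ the contraction by $x$, we set $\fp\omega=\kappa\int_0^1t^{j-1}\omega(tx)\,dt$ on $j$-forms, $j\ge1$. The map $\iota_0$ includes the constant $0$-forms, and $\pi_0$ evaluates the $0$-form part at $0$.
\item[(R)] $\Omega$ is bounded and star-shaped with respect to a ball, and $\theta$ is a test function in that ball with integral $1$. The operator $\fp$ is the $\theta$-average over base points of the one in (P). The map $\iota_0$ is as before, and $\pi_0$ tests the $0$-form part against $\theta$. Then $\fp$ is bounded on $X^s(\Omega;\Lambda)$ and preserves each $\mathcal P_m(\Lambda)$.
\item[(B)] With the same $\Omega$ and $\theta$, $\fp$ is the Bogovski\u{\i} operator, $\iota_0c=c\,\theta\,dx_1\wedge\dots\wedge dx_n$, and $\pi_0$ integrates the $n$-form part. Then $\fp$ is bounded on $\mathring X^s(\Omega;\Lambda)$.
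\end{itemize}
The statements in (R) and (B) are from \cite[Section 3]{CM}. We also use \cite[Theorem 1.1]{CM}: on a bounded Lipschitz domain, the cohomology of $(X^s(\Omega;\Lambda),d)$ in degree $j$ is represented by a finite dimensional space of forms in $C^\infty(\overline\Omega)$ that does not depend on $s$ or on the scale. Its dimension is denoted by $b_j$.

\paragraph{Contractions.}
A \emph{contraction} of a complex $(V,D)$ onto a complex $(U,D_U)$ consists of chain maps $\iota:U\to V$ and $\pi:V\to U$ and a map $h$ on $V$ of index $-1$ such that
\begin{gather}
\pi\iota=\id,\qquad Dh+hD=\id-\iota\pi,\label{c1}\\
h^2=0,\qquad h\iota=0,\qquad\pi h=0.\label{c2}
\end{gather}

\begin{lemma}\label{lem:hpl}
\begin{itemize}
\item[(a)] Suppose that only \eqref{c1} holds, and put $\bar h=(\id-\iota\pi)h(\id-\iota\pi)$. Then $(\iota,\pi,\bar hD\bar h)$ is a contraction.
\item[(b)] Let $(\iota,\pi,h)$ be a contraction. Let $T$ have index $1$, with $(D+T)^2=0$ and $\id+hT$ invertible. Then
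\[
\iota'=(\id+hT)^{-1}\iota,\qquad\pi'=\pi(\id+Th)^{-1},\qquad h'=(\id+hT)^{-1}h
\]
form a contraction of $(V,D+T)$ onto $(U,D_U+\pi T\iota')$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $D\bar h+\bar hD=\id-\iota\pi$, $\bar h\iota=0$ and $\pi\bar h=0$. Hence $D\bar hD\bar h=D\bar h$, $\bar hD\bar hD=\bar hD$ and $D\bar h^2=\bar h^2D$. The first two identities give \eqref{c1}, and the third gives $(\bar hD\bar h)^2=0$. Part (b) is the homological perturbation lemma; see \cite{Cr}.
\end{proof}

\section{Main results: Poincar\'e and Koszul operators for homogeneous complexes}\label{sec:main}

Theorems \ref{thm:path} and \ref{thm:bdd} are proved in Section \ref{sec:deriv}. Theorem \ref{thm:sharp} and Corollary \ref{cor} are proved in Section \ref{sec:single}. Throughout, $\sP$ and $\sK$ lower the index by one and $\Pi$ preserves it.

\subsection{Path integrals and Koszul operators}

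\begin{theorem}\label{thm:path}
Let $(\E,\sD)$ be a $\C$-exact homogeneous complex. Then $\dim\HH<\infty$, and there are path integrals $\sP$ and $\Pi$ such that, on $C^\infty(\Omega;\E)$ for every open $\Omega$ star-shaped about $0$,
\begin{equation}\label{main}
\sD\sP+\sP\sD=\id-\Pi,\qquad\sP^2=0,\qquad\sD\Pi=\Pi\sD=\sP\Pi=\Pi\sP=0 .
\end{equation}
Both operators preserve each $\mathcal H_m(\E)$. At index $k$, $\Pi$ is a projection onto a space of polynomials of dimension $\dim\HH^k$, and $\Pi u$ depends only on a Taylor polynomial of $u$ at $0$ of fixed degree.

Moreover, there is a differential operator $\sK$ with polynomial coefficients such that
\begin{equation}\label{cartan}
\sD\sK+\sK\sD=q(\sE),\qquad q(m):=\prod_{w:\,\HH_w\ne0}(m-w).
\end{equation}
\end{theorem}

For the de Rham complex $q(m)=m$, and \eqref{cartan} is Cartan's formula. For \eqref{elas}, $\HH$ is the space $\mathrm{RM}$ of rigid motions by \cite{CHS}, so the complex is $\C$-exact by Lemma \ref{lem:alg} below. Then $q(m)=m(m-1)$ and $\Pi=0$ at positive indices. We thus recover the homotopy, complex and polynomial preserving properties of \cite{CHS}, though possibly with different formulas.

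\subsection{Bounded operators}

\begin{theorem}\label{thm:bdd}
Let $(\E,\sD)$ be a $\C$-exact homogeneous complex and $\Omega$ a bounded Lipschitz domain.
\begin{itemize}
\item[(i)] If $\Omega$ is star-shaped with respect to a ball, there are operators $\sP$ and $\Pi$ that satisfy \eqref{main}, are bounded on every $X^s(\Omega;\E)$ and preserve each $\mathcal P_m(\E)$. At index $k$, $\Pi$ projects onto a space of polynomials of dimension $\dim\HH^k$.
\item[(ii)] On the same domains there are operators $\sP$ and $\Pi$ that satisfy \eqref{main} and are bounded on every $\mathring X^s(\Omega;\E)$. At index $k$, $\Pi$ projects onto a space of test functions of dimension $\dim\HH^{k-n}$.
\item[(iii)] In general, $\sD$ has closed range in $X^s(\Omega;\E)$, and the cohomology at index $k$ has dimension $\sum_jb_j\dim\HH^{k-j}$.
\end{itemize}
\end{theorem}

\subsection{Sharpness}

The hypothesis cannot be weakened, even if a homotopy formula is wanted at only one index.

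\begin{theorem}\label{thm:sharp}
Let $\E^{k-1}\xrightarrow{A}\E^k\xrightarrow{B}\E^{k+1}$ be homogeneous operators with $BA=0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\ker B(\zeta)=\ran A(\zeta)$ for all $\zeta\in\C^n\setminus\{0\}$.
\item[(b)] There are path integrals $\sP_k,\sP_{k+1}$ such that, for $u\in C^\infty(\R^n;\E^k)$, the remainder $u-A\sP_ku-\sP_{k+1}Bu$ depends only on a Taylor polynomial of $u$ at $0$ of fixed degree.
\item[(c)] There are differential operators $\sK_k,\sK_{k+1}$ with polynomial coefficients and a polynomial $q\ne0$ such that $A\sK_k+\sK_{k+1}B=q(\sE)$.
\item[(d)] Let $\Omega$ be any bounded domain star-shaped with respect to a ball. On every $X^s$ and on every $\mathring X^s$ over $\Omega$ there are bounded operators $\sP_k,\sP_{k+1}$ such that $\id-A\sP_k-\sP_{k+1}B$ has finite rank.
\item[(e)] Let $\Omega$ be the unit ball and $Z^s=H^{s,2}$. For every integer $s$, on $X^s$ and on $\mathring X^s$, there are bounded operators $\sP_k,\sP_{k+1}$ such that $\id-A\sP_k-\sP_{k+1}B$ is compact.
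\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $A$ be homogeneous of order $r\ge1$, with symbol of constant rank on $\C^n\setminus\{0\}$. Let $\Omega$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(i)] For $u\in Z^{s+r}(\Omega)$ we have $\inf_{Av=0}\|u-v\|_{Z^{s+r}(\Omega)}\le C\|Au\|_{Z^s(\Omega)}$. In particular,
\begin{equation}\label{poinc}
\inf_{Av=0}\|u-v\|_{W^{j,p}(\Omega)}\le C\|Au\|_{L^p(\Omega)},\qquad\forall u\in C^\infty(\overline\Omega),
\end{equation}
when $j\le r$ and $1<p<\infty$, and when $j\le r-1$ and $1\le p\le\infty$.
\item[(ii)] Let $B$ be homogeneous with $\ker B(\zeta)=\ran A(\zeta)$ for all complex $\zeta\ne0$. Then every $u\in Z^s(\Omega)$ with $Bu=0$ can be written as $u=Av+u_0$, where $\|v\|_{Z^{s+r}}\le C\|u\|_{Z^s}$ and $u_0$ lies in a fixed finite dimensional space. On a domain star-shaped with respect to a ball, such as a cube, $u_0$ can be taken to be a polynomial.
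\end{itemize}
\end{corollary}

\begin{remark}
The remainder $\Pi$ may be needed in the middle of a complex. On $\R^4$ let $\sigma=dx_1\wedge dx_2+dx_3\wedge dx_4$, let $A$ be $d$ on functions, and let $B$ be $d$ on $1$-forms, taken modulo $\sigma$. Since $\sigma\wedge\sigma\neq0$, the equation $\zeta\wedge v=c\sigma$ forces $c=0$, so (a) holds. But $x_1dx_2+x_3dx_4$ lies in $\ker B$ and is not a gradient.
\end{remark}

\begin{remark}\label{rem:real}
Inequality \eqref{poinc} can fail under constant real rank, so the problem in \cite{ILR} has a negative answer in general. The cause is the classical loss of half a derivative for $\bar\partial$.

On the unit ball of $\C^2=\R^4$ consider the elliptic operator $Au=(\partial_{\bar z}^\alpha u)_{|\alpha|=r}$ on functions with values in $\C=\R^2$. Let $u_N=z_1^N\bar z_2^{\,r}$, so that $|Au_N|=r!\,|z_1|^N$. If $Av=0$, then $v$ is smooth, and for fixed $z_1$ we have $\partial_{z_1}^jv=\sum_{b<r}\bar z_2^{\,b}v_b(z_2)$ with $v_b$ holomorphic. The map
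\[
f\mapsto\frac1{2\pi}\int_0^{2\pi}e^{ir\vartheta}f(z_1,e^{i\vartheta}z_2)\,d\vartheta
\]
has norm at most one on $L^p$, annihilates $\partial^j_{z_1}v$ and fixes $\partial_{z_1}^ju_N$. The integral of $|z_1|^a|z_2|^b$ over the ball is asymptotic to $c_b\,a^{-2-b/2}$ as $a\to\infty$. Hence, for $1\le p<\infty$ and large $N$,
\[
\|\partial_{z_1}^j(u_N-v)\|_{L^p}\ge\|\partial_{z_1}^ju_N\|_{L^p}\ge c\,N^{j-r/2}\|Au_N\|_{L^p}.
\]
So \eqref{poinc} fails whenever $j>r/2$, for instance when $r=3$ and $j=2$.
\end{remark}

\section{The BGG construction in reverse}\label{sec:bgg}

The BGG construction reduces a twisted de Rham complex to a smaller complex. Here we begin with the smaller complex and find the twisted one. Its coefficient space is $\HH$, so we first decide when $\HH$ is finite dimensional.

\begin{lemma}\label{lem:alg}
A homogeneous complex is $\C$-exact if and only if $\dim\HH<\infty$.
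\end{lemma}
\begin{proof}
Consider the complex of free modules $F=(\C[\xi]\otimes\E^*,\sD(\xi)^T)$. The pairing $(f\otimes\ell,u)\mapsto\ell(f(\partial)u)(0)$ identifies $F$ with the graded dual of the complexified polynomial complex. So $\dim\HH<\infty$ exactly when the cohomology of $F$ is finite dimensional. That cohomology is a finitely generated graded module. By the Nullstellensatz, it is finite dimensional exactly when its localization at each $\zeta\ne0$ vanishes.

A bounded complex of finite free modules over a local ring is exact if and only if it is exact modulo the maximal ideal. Indeed, an exact one splits, and the converse is Nakayama's lemma. Modulo the maximal ideal at $\zeta$, $F$ is the transpose of the symbol sequence.
\end{proof}

We grade $\Lambda\otimes\HH$ by giving $\Lambda^j\otimes\HH^k_w$ the index $j+k$ and the weight $j+w$.

\begin{proposition}\label{prop}
Let $\dim\HH<\infty$. There is a linear map $S=\sum_{l\ge1}S_l$ on $\Lambda\otimes\HH$ such that $d_S:=d+S$ defines a homogeneous complex and
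\begin{equation}\label{S}
S_l(\Lambda^j\otimes\HH_w)\subset\Lambda^{j+l}\otimes\HH_{w-l},\qquad S(\omega\wedge\alpha)=(-1)^j\omega\wedge S\alpha\quad\text{for }\omega\in\Lambda^j .
\end{equation}
There are homogeneous chain maps $\sF$ from $(\E,\sD)$ to $(\Lambda\otimes\HH,d_S)$ and $\sG$ in the other direction, and homogeneous operators $\sN,\sN'$ of index $-1$, such that
\begin{equation}\label{equiv}
\id-\sG\sF=\sD\sN+\sN\sD,\qquad\id-\sF\sG=d_S\sN'+\sN'd_S .
\end{equation}
\end{proposition}

\begin{proof}
We contract one large complex in two ways.

\emph{The complex of jets.} Let $\mathbb J=\Lambda\otimes\R[[y_1,\dots,y_n]]\otimes\E$. For $\omega\in\Lambda^j$ and $e\in\E^k_w$, give $\omega\,y^\alpha e$ the index $j+k$ and the weight $j+|\alpha|+w$. Then $\mathbb J=\prod_m\mathbb J_m$, where each $\mathbb J_m$ is finite dimensional and $\mathbb J_m=0$ for very negative $m$. So homogeneous operators act on $V=\prod_mC^\infty(\R^n)\otimes\mathbb J_m$, and they can be composed using finite sums only. Define
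\[
d=\sum_idx_i\wedge\partial_{x_i},\qquad\delta=\sum_idx_i\wedge\partial_{y_i},\qquad\hat\sD=(-1)^j\sD(\partial_y)\ \text{ on $j$-forms}.
\]
These operators are homogeneous, have square zero and anticommute pairwise. Hence $\mathbf D=d-\delta+\hat\sD$ satisfies $\mathbf D^2=0$. The operator $d$ raises the weight by one, while $\delta$ and $\hat\sD$ preserve it.

\emph{First contraction.} Let $\iota_1$ include $C^\infty(\R^n;\E)$ as the $0$-forms independent of $y$, and let $\pi_1$ extract that component. Let $\kappa_y$ be contraction with $y$. On $j$-forms of degree $r$ in $y$ put $h_1=-\kappa_y/(j+r)$, with $h_1=0$ if $j=0$. Since $\delta\kappa_y+\kappa_y\delta=j+r$, the triple $(\iota_1,\pi_1,h_1)$ contracts $(V,-\delta)$ onto $(C^\infty(\R^n;\E),0)$.

Perturb by $T=d+\hat\sD$. In a power of $h_1T$, each factor $d$ raises the weight and each factor $\hat\sD$ raises the index in $\E$. So every block of $\sum_l(-h_1T)^l$ is a finite sum, and this series is a homogeneous inverse of $\id+h_1T$. The same holds for $\id+Th_1$. On $0$-forms $h_1\hat\sD=0$, and therefore
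\[
\iota_1'u=\sum_{l\ge0}(-h_1d)^l\iota_1u=\sum_{l\ge0}\frac{(y\cdot\nabla)^lu(x)}{l!}
\]
is the Taylor series of $u$ at $x$. The perturbed differential is $\pi_1T\iota_1'u=\pi_1\hat\sD\iota_1'u=\sD u$. By Lemma \ref{lem:hpl}(b), the homogeneous operators $(\iota_1',\pi_1',h_1')$ contract $(V,\mathbf D)$ onto $(C^\infty(\R^n;\E),\sD)$.

\emph{Second contraction.} For each $m$ choose a splitting, compatible with the index,
\[
\mathcal H_m(\E)=\sD\mathcal H_m(\E)\oplus\HH_m\oplus\mathcal C_m,
\]
in which the first two summands span $\ker\sD$. Let $\iota_2$ and $\pi_2$ be the inclusion of and the projection onto $\HH_m$. Let $\eta$ invert $\sD:\mathcal C_m\to\sD\mathcal H_m(\E)$ and vanish on $\HH_m\oplus\mathcal C_m$. Let these maps act in the variable $y$, and put $h_2=(-1)^j\eta$ on $j$-forms. Then $(\iota_2,\pi_2,h_2)$ contracts $(V,\hat\sD)$ onto $(C^\infty(\R^n;\Lambda\otimes\HH),0)$.

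Perturb by $T=d-\delta$. The operator $h_2T$ raises the form degree, so it is nilpotent. The perturbed differential is $\sum_{l\ge0}\pi_2T(-h_2T)^l\iota_2$. The operator $d$ commutes with $\iota_2$ and $\pi_2$ and anticommutes with $h_2$. By \eqref{c2}, every word with $l\ge1$ that contains $d$ vanishes. The differential is therefore $d+S$, where
\[
S_l=-\pi_2\,\delta\,(h_2\delta)^{l-1}\iota_2 .
\]
This map raises the form degree by $l$ and preserves the total weight. It has an odd number of factors $\delta$ and $h_2$, each of which commutes with $\omega\wedge{}$ up to the sign $(-1)^j$ when $\omega\in\Lambda^j$. This proves \eqref{S}. We obtain a homogeneous contraction $(\iota_2',\pi_2',h_2')$ of $(V,\mathbf D)$ onto $(C^\infty(\R^n;\Lambda\otimes\HH),d_S)$.

\emph{Comparison.} Put
\[
\sF=\pi_2'\iota_1',\qquad\sG=\pi_1'\iota_2',\qquad\sN=\pi_1'h_2'\iota_1',\qquad\sN'=\pi_2'h_1'\iota_2' .
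\]
Then \eqref{equiv} follows from \eqref{c1} for the two contractions. These four operators are homogeneous and act between functions with values in finite dimensional spaces, so they have finite order. The identities between them are identities of symbols, and hold for distributions on any open set.
\end{proof}

For \eqref{elas}, $\HH=\mathrm{RM}$ and $S=S_1$ differentiates a rigid motion. Up to identifications, $d_S$ is the twisted differential from which \cite{CHS} starts.

\section{Derivation of the Poincar\'e operators}\label{sec:deriv}

Let $(\E,\sD)$ be $\C$-exact. By Lemma \ref{lem:alg}, Proposition \ref{prop} applies.

\subsection{Operators on the twisted complex}

Take one of the triples (P), (R), (B). In case (P) it already satisfies \eqref{c2}. In the other two cases we modify $\fp$ by Lemma \ref{lem:hpl}(a), which keeps its mapping properties. Applying the triple to $\HH$-valued forms gives a contraction onto $(\HH,0)$, with the index of $\HH$ shifted by $n$ in case (B).

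Perturb by $S$. By \eqref{S}, $\fp S$ strictly lowers the weight in $\HH$, so it is nilpotent. Lemma \ref{lem:hpl}(b) gives the finite sums
\[
\iota_S=\sum_l(-\fp S)^l\iota_0,\qquad\pi_S=\pi_0\sum_l(-S\fp)^l,\qquad\fp_S=\sum_l(-\fp S)^l\fp .
\]
The perturbed differential on $\HH$ is $\sum_l\pi_0S(-\fp S)^l\iota_0$. Since $S$ raises the form degree, $\pi_0S=0$ in cases (P) and (R), and $S\iota_0=0$ in case (B). So this differential vanishes, and
\begin{equation}\label{tw}
d_S\iota_S=0,\qquad\pi_Sd_S=0,\qquad\pi_S\iota_S=\id,\qquad d_S\fp_S+\fp_Sd_S=\id-\iota_S\pi_S .
\end{equation}

\subsection{Operators on the given complex}

\begin{proof}[Proof of Theorem \ref{thm:path} and Theorem \ref{thm:bdd}(i), (ii)]
Define
\begin{equation}\label{formula}
\begin{gathered}
I=\sG\iota_S,\qquad Q=\pi_S\sF,\qquad\Pi=IQ,\qquad\sP^0=\sN+\sG\fp_S\sF,\\
\sP=(\id-\Pi)\,\sP^0\sD\sP^0\,(\id-\Pi).
\end{gathered}
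\end{equation}
By \eqref{equiv} and \eqref{tw} we have $\sD I=0$, $Q\sD=0$ and
\begin{align*}
\sD\sP^0+\sP^0\sD&=\id-\sG\sF+\sG(\id-\iota_S\pi_S)\sF=\id-\Pi,\\
QI&=\pi_S(\id-d_S\sN'-\sN'd_S)\iota_S=\id .
\end{align*}
Thus $\Pi$ is a projection with range $I\HH\cong\HH$, and $\sD\Pi=\Pi\sD=0$. Lemma \ref{lem:hpl}(a), applied to $(I,Q,\sP^0)$, gives \eqref{main}.

The operators $\sP$ and $\Pi$ are finite sums of compositions of $\fp$, $\iota_0\pi_0$ and homogeneous operators. In case (P), each factor is a path integral and preserves $\mathcal H_m$. By Lemma \ref{lem:path}, the same is true of $\sP$ and $\Pi$. In case (R), each factor is bounded on $X^s$ and preserves $\mathcal P_m$. In case (B), each factor is bounded on $\mathring X^s$.

In cases (P) and (R), $I$ takes values in polynomials. In case (B), $I=\sG\iota_0$ takes values in test functions. In case (P), $Q=\pi_0\sF$ involves finitely many derivatives at $0$.

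It remains to prove \eqref{cartan}. We use (P) and act on polynomials, where all our operators commute with $\sE$. On $\HH_w$-valued forms we have $\fp(\sE-w)=\kappa$, because $\fp=\kappa/(j+r)$ on $j$-forms of degree $r$ when $j\geq 1$, and both sides vanish when $j=0$. Decompose a term $(\fp S)^l\fp$ of $\fp_S$ along the weights of $\HH$. In each nonzero summand, the $l+1$ factors $\fp$ act on spaces $\HH_w$ with distinct $w$. After multiplication by $q(\sE)$, each of them therefore absorbs its own factor $\sE-w$ and becomes $\kappa$. So $\sP^0q(\sE)$ agrees on polynomials with a differential operator $\sK$ with polynomial coefficients.

Since $Q\mathcal H_m\subset\HH_m$, we have $\Pi q(\sE)=0$ on polynomials. Hence \eqref{cartan} holds on polynomials, and so it holds as an identity of differential operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}(iii)]
By \eqref{equiv}, it suffices to compute the cohomology of $(X^s(\Omega;\Lambda\otimes\HH),d_S)$. Take $\iota_S$ from case (P) on $\R^n$. For $e\in\HH_w$, the form $\iota_Se$ is a $d_S$-closed polynomial, and $\iota_Se-e$ takes values in $\Lambda\otimes\HH_{<w}$. Let $w_0$ be the least weight of $\HH$ and define
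\[
\Phi:X^{s-w_0}(\Omega;\Lambda)\otimes\HH\to X^s(\Omega;\Lambda\otimes\HH),\qquad\Phi(\omega\otimes e)=\omega\wedge\iota_Se .
\]
By \eqref{S}, $d_S\Phi=\Phi d$. Filter both complexes by the subcomplexes with values in $\HH_{\le w}$. On the successive quotients, $\Phi$ is the inclusion
\[
X^{s-w_0}(\Omega;\Lambda)\otimes\HH_w\subset X^{s-w}(\Omega;\Lambda)\otimes\HH_w
\]
of de Rham complexes. This is an isomorphism in cohomology by \cite[Theorem 1.1]{CM}. By the five lemma, so is $\Phi$, and the dimension formula follows. Finally, the range of $\sD_{k-1}$ has finite codimension in the Banach space $\ker\sD_k$, so it is closed.
\end{proof}

\section{Exactness at a single index}\label{sec:single}

To apply the preceding results to one or two operators, we extend them to a complex. One step of the following lemma is in \cite{HNR}.

\begin{lemma}\label{lem:res}
Every homogeneous operator $L:\mathbb F^0\to\mathbb F^1$ is the last map of a homogeneous complex $0\to\mathbb F^{-N}\to\dots\to\mathbb F^0\to\mathbb F^1$ whose symbols form a sequence of free $\R[\xi]$-modules that is exact at all indices $\le0$. If $L(\zeta)$ has constant rank on $\C^n\setminus\{0\}$, this complex is $\C$-exact at all indices $\le0$.
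\end{lemma}
\begin{proof}
Give $\xi^\alpha e$ the degree $|\alpha|-w$ when $e$ has weight $w$. Homogeneous operators are then the degree preserving module maps. By Hilbert's syzygy theorem, $\ker L(\xi)$ has a finite graded free resolution. This proves the first claim.

Suppose that the rank is constantly $\rho$, and localize $\C[\xi]$ at some $\zeta\ne0$. One minor of size $\rho$ is a unit and all larger minors vanish. So $L$ is equivalent over the local ring to $\operatorname{diag}(\id_\rho,0)$, and its cokernel is free. The localized resolution therefore splits, and stays exact when evaluated at $\zeta$.
\end{proof}

We call this a \emph{left resolution} of $L$. A \emph{right resolution} is the transpose of a left resolution of the transpose of $L$. For the proof of Theorem \ref{thm:sharp}, let $(\E,\sD)$ be the complex obtained by attaching a left resolution to $A=\sD_{k-1}$ and a right resolution to $B=\sD_k$.

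\subsection{Sufficiency}

Assume (a). The ranks of $A(\zeta)$ and $B(\zeta)$ are lower semicontinuous and have constant sum. They are therefore constant on the connected set $\C^n\setminus\{0\}$. By Lemma \ref{lem:res}, $(\E,\sD)$ is $\C$-exact. Theorems \ref{thm:path} and \ref{thm:bdd}, read at index $k$, give (b), (c) and (d). Clearly (d) implies (e).

\begin{proof}[Proof of Corollary \ref{cor}]
Attach both a left and a right resolution to $A$. The resulting complex is $\C$-exact, so $A$ has closed range by Theorem \ref{thm:bdd}(iii). This is the first inequality. We obtain \eqref{poinc} by taking $Z^s=H^{s,p}$, or by taking $Z^s=\mathrm B^s_{p,\infty}$ and using $L^p\subset\mathrm B^0_{p,\infty}$ and $\mathrm B^r_{p,\infty}\subset W^{r-1,p}$.

For (ii), apply Theorem \ref{thm:bdd}(iii) and the open mapping theorem to the complex extending $A$ and $B$. On a domain star-shaped with respect to a ball, take $v=\sP u$ and $u_0=\Pi u$ from Theorem \ref{thm:bdd}(i).
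\end{proof}

\subsection{Necessity for path integrals}

\begin{proof}[Proof that (b) implies (c)]
A path integral is a finite sum of terms
\[
u\mapsto Mx^\beta\int_0^1t^a(\log t)^b(\partial^\alpha u)(tx)\,dt,
\]
where the constant matrix $M$ vanishes outside a single weight $w$. On $\mathcal H_m$ this term is zero if $m<w+|\alpha|$, and otherwise equals
\[
\frac{(-1)^b\,b!}{(m-w-|\alpha|+a+1)^{b+1}}\,Mx^\beta\partial^\alpha u .
\]
Choose $q\ne0$ divisible by all the denominators that occur in $\sP_k$ and $\sP_{k+1}$. Let it also vanish at the finitely many $m$ for which the remainder in (b) is nonzero on $\mathcal H_m$. On polynomials, $\sP_kq(\sE)$ and $\sP_{k+1}q(\sE)$ then agree with differential operators $\sK_k$ and $\sK_{k+1}$ with polynomial coefficients. Since $B$ commutes with $\sE$, the identity in (c) holds on polynomials, and hence as an identity of differential operators.
\end{proof}

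\begin{proof}[Proof that (c) implies (a)]
We extend the identity
\begin{equation}\label{ind}
\sD_{j-1}\sK_j+\sK_{j+1}\sD_j=q(\sE)
\end{equation}
from $j=k$ to every index.

Suppose it holds for some $j\le k$, and put $Y=q(\sE)-\sK_j\sD_{j-1}$ at index $j-1$. Then $\sD_{j-1}Y=\sK_{j+1}\sD_j\sD_{j-1}=0$. There is a unique expansion $Y=\sum_\beta Y_\beta(\partial)\,x^\beta$, so $\sD_{j-1}Y_\beta=0$ for each $\beta$. Exactness of the left resolution gives $Y_\beta=\sD_{j-2}Y_\beta'$. With $\sK_{j-1}=\sum_\beta Y'_\beta(\partial)\,x^\beta$ we obtain \eqref{ind} at $j-1$.

If it holds for some $j\ge k$, put $Y=q(\sE)-\sD_j\sK_{j+1}$ at index $j+1$. Then $Y\sD_j=0$. Expand $Y=\sum_\beta x^\beta Y_\beta(\partial)$. The right resolution gives $Y_\beta=Y_\beta'\sD_{j+1}$, and $\sK_{j+2}=\sum_\beta x^\beta Y'_\beta(\partial)$ yields \eqref{ind} at $j+1$.

Consequently, every $u\in\mathcal H_m(\E)$ with $\sD u=0$ satisfies $q(m)u=\sD\sK u$. So $\HH_m=0$ unless $q(m)=0$, and $\dim\HH<\infty$. Lemma \ref{lem:alg} gives (a).
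\end{proof}

\subsection{Necessity for bounded operators}

The last implication uses exponential solutions concentrated at a boundary point, as in the usual necessity proofs for elliptic boundary conditions. All spaces and operators are complexified.

\begin{proof}[Proof that (e) implies (a)]
Fix $\zeta\ne0$. By \eqref{hom}, we may multiply $\zeta$ by a complex scalar, so we assume $\operatorname{Re}\zeta\ne0$. After a rotation, $\zeta=(i\xi',\lambda_0)$ with $\xi'\in\R^{n-1}$ and $\operatorname{Re}\lambda_0>0$. Let $N=\dim\E^k$. Let $a$ and $b$ be the ranks of $A(i\xi',\lambda)$ and $B(i\xi',\lambda)$ over the field $\C(\lambda)$, so that $a+b\le N$. We claim that the statement of (e) for the spaces $X^s$ implies
\begin{equation}\label{claim}
N-\rank B(\zeta)\le a .
\end{equation}

Grant this for the moment. The dual of $\mathring X^s(\Omega;\E)$ is $X^{-s}(\Omega;\E^*)$. Taking adjoints in (e) for $\mathring X^s$, we can apply the claim to the transposed operators, whose symbols have the same ranks. This gives $N-\rank A(\zeta)\le b$. Adding the two inequalities yields $\rank A(\zeta)+\rank B(\zeta)\ge N$, which is exactness at $\zeta$.

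Suppose that \eqref{claim} fails. Consider the polynomial row vectors $\ell(\lambda)$ with $\ell(\lambda)A(i\xi',\lambda)=0$. By the Smith normal form, their values at $\lambda_0$ form a space of dimension $N-a$. Since $\dim\ker B(\zeta)>a$, there are such an $\ell$ and a vector $v\in\ker B(\zeta)$ with $\ell(\lambda_0)v\ne0$. Fix integers $s$ and $M$ with $0\le s-w\le M$ for all weights $w$. As $\lambda_0\neq0$, we may assume that $\lambda^M$ divides $\ell$.

For $\tau\ge2$ use the coordinates $z=\sqrt\tau\,x'$ and $t=\tau(x_n-1)$. Put $c_\tau=\tau^{(n+1)/4}$, so that $dz\,dt=c_\tau^2\,dx$. The ball $\Omega$ is contained in $\{t<0,\ |z|^2<2|t|\}$ and contains $U=\{|z|<1,\ -2<t<-1\}$. Define
\[
u_\tau=c_\tau\,e^{i\tau\xi'\cdot x'+\lambda_0t}\,\tau^{W-s}v .
\]
By \eqref{hom}, $Bu_\tau=0$. The function $c_\tau e^{\lambda_0t}$ is bounded in $L^2(\Omega)$, and each derivative costs at most a factor $C\tau$. So $u_\tau$ is bounded in $X^s$. It tends to zero locally uniformly in $\Omega$ as $\tau\to\infty$, and hence weakly in $X^s$.

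For a row vector $\psi(z,t)$ with entries in $C_c^\infty(U)$, put
\[
\langle\psi,f\rangle_\tau=c_\tau\int_\Omega e^{-i\tau\xi'\cdot x'}\psi(z,t)\,\tau^{s-W}f\,dx .
\]
Suppose $\psi$ is $\partial_t^M$ of such a vector. Integrating by parts $s-w$ times in $x_n$ in the component of weight $w$ gives
\begin{equation}\label{test}
|\langle\psi,f\rangle_\tau|\le C_\psi\|f\|_{X^s},\qquad\text{uniformly in }\tau .
\end{equation}
Choose $\psi=\chi(z)\,\ell(-\partial_t)g(t)$, where $\chi\in C_c^\infty(\{|z|<1\})$ has integral $1$ and $g\in C_c^\infty(-2,-1)$ satisfies $\int ge^{\lambda_0t}dt=1$. Then \eqref{test} applies, and
\[
\langle\psi,u_\tau\rangle_\tau=\ell(\lambda_0)v\ne0 .
\]

Integration by parts and \eqref{hom} give $\langle\psi,Af\rangle_\tau=\langle\psi_\tau,f\rangle_\tau$, where
\[
\psi_\tau=\psi\,A(i\xi'-\tau^{-1/2}\partial_z,\,-\partial_t)
\]
and the derivatives act on $\psi$. This is a polynomial in $\tau^{-1/2}$. Its constant term vanishes because $\ell(\lambda)A(i\xi',\lambda)=0$, and \eqref{test} applies to each of the other coefficients. Thus
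\[
|\langle\psi,Af\rangle_\tau|\le C\tau^{-1/2}\|f\|_{X^s}.
\]
By (e), $u_\tau=A\sP_ku_\tau+Ku_\tau$ with $K$ compact, so $\|Ku_\tau\|_{X^s}\to0$. Therefore
\[
|\ell(\lambda_0)v|\le C\tau^{-1/2}\|\sP_ku_\tau\|_{X^s}+C\|Ku_\tau\|_{X^s}\to0 ,
\]
a contradiction. This proves \eqref{claim} and completes the proof of Theorem \ref{thm:sharp}.
\end{proof}

\section{Conclusion}\label{sec:concl}

For homogeneous constant coefficient operators, exactness of the symbol at nonzero complex frequencies is equivalent to the existence of Poincar\'e path integrals. It is also equivalent to a Cartan formula, and to the existence of both Poincar\'e and Bogovski\u{\i} operators of optimal order. The operators are given by the finite formula \eqref{formula}, whose ingredients are the de Rham operators and linear algebra on polynomials of bounded degree.

We have not treated variable coefficients, for which \cite{IMOT} covers the ends of a complex. Condition (e) involves the spaces both with and without boundary conditions. It remains to characterize the operators that satisfy \eqref{poinc} alone. That class contains the operators of constant complex rank, but by Remark \ref{rem:real} it does not contain all elliptic operators.

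\end{document}
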